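\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Conv}[Le]{Convention}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Spin(7)-metrics and Aloff-Wallach spaces]{A short proof of
Reidegeld's classification of Spin(7)-metrics with Aloff-Wallach
spaces as principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C29, Secondary 53C25}

\begin{abstract}
Reidegeld classified the diagonal $SU(3)$-invariant Spin($7$)-metrics
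near a singular orbit when the principal orbit is an Aloff-Wallach
space. We give a short, self-contained proof. Existence, uniqueness and
convergence follow from the implicit function theorem and four
linearizations which can be done by hand. Smoothness is read off from
explicit formulas on the normal space, and the holonomy from the exterior
derivative of a single two-form. We also prove the accompanying results
on Einstein metrics, with one correction.
\end{abstract}

\maketitle

\section{Introduction}

Many known metrics with holonomy Spin($7$) admit an action of $SU(3)$
whose principal orbit is an Aloff-Wallach space $N^{k,l}$ (see Bazaikin
\cite{Baz}; Cveti\v{c} et al.\ \cite{Cve}; Kanno, Yasui \cite{KanI},
\cite{KanII}). For diagonal metrics, the holonomy reduction is a system
of ordinary differential equations for five functions $a_1,a_2,b,c,f$,
where $a_1=a_2$ unless the orbit is $N^{1,1}$. The system degenerates at
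a singular orbit. Reidegeld \cite{Rei} determined its solutions there,
and the complete metrics of Lehmann \cite{Leh} and Chi \cite{Chi},
\cite{Chi2} extend his local ones.

His main result says that, up to symmetries, the solutions are the
following.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
principal orbit & singular orbit & $(a_1,a_2,b,c,f)(0)$ & further data\\
\hline\hline
$N^{1,1}/\Z_2$ & $SU(3)/U(1)^2$ & $(a_0,-a_0,b_0,c_0,0)$ & none\\
$N^{1,-1}$ & $S^5$ & $(0,0,b_0,b_0,f_0)$ & none\\
$N^{k,l}\not\cong N^{1,1}$, $k\neq-l$ & $\CP$ & $(0,0,b_0,b_0,0)$ & $f'''(0)$\\
$N^{1,1}$ & $\CP$ & $(0,0,b_0,b_0,0)$ & $a_1'''(0)$, $a_2'''(0)$\\
$N^{1,1}$ & $\CP$ & $(a_0,a_0,0,a_0,0)$ & $b'''(0)$\\
$N^{1,1}$ & $\CP$ & $(a_0,-a_0,0,a_0,0)$ & $c''(0)$\\
\hline
\end{tabular}
\end{center}

In each row, the non-zero numbers $a_0,b_0,c_0,f_0$ and the further data
are arbitrary. They determine exactly one smooth metric near the singular
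orbit, which in the third and fourth row may be an orbifold metric. The
holonomy is all of Spin($7$) in the second and third row. In the first
row it is $SU(4)$ if $a_0^2=b_0^2+c_0^2$. We prove these assertions as
Theorems \ref{ThFlag}, \ref{ThS5} and \ref{ThCP2}. For $N^{1,1}$ we use
the same ansatz as \cite{Rei}, see Convention \ref{Conv}.

The original proof solves a recursion for the Taylor coefficients in each
row. It tests smoothness by decomposing symmetric powers of the normal
representation. For convergence, it adapts the theory of Eschenburg and
Wang \cite{Esch} for Einstein metrics, whose hypothesis fails in several
rows. The holonomy is found from normalizers in $SO(7)$ and $G_2$ and a
computer calculation. For $\CP$ and $a_1=a_2$, Chi \cite{Chi},
\cite{Chi2} has given a shorter existence argument. He linearizes a
constrained system in eight variables, with initial conditions taken from
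\cite{Esch} and \cite{Rei}.

Our proof treats all rows alike and rests on three observations.
\begin{enumerate}
\item For the logarithms of the normalized metric functions, the
equations take the form $ty'=F(t,y)$. The only positive integer which
occurs as an eigenvalue of $\partial_yF(0,0)$ is $2$. Hence no recursion
is needed, and the further data are the coordinates on that eigenspace.
\item On the normal space, the metric is a combination of polynomials of
degree at most two, with even functions of the radius as coefficients.
Its smoothness is then visible.
\item Small representations of $SU(3)$ are trivial, so parallel spinors
are invariant. This leaves only one candidate for a K\"ahler form.
\end{enumerate}
The analytic lemma behind (1) is classical, and we include its short
proof. For the Spin($7$)-metrics we quote nothing beyond the general
holonomy theory in Section \ref{SecSpin}.

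Sections \ref{SecSpin} and \ref{SecCohom} contain the general tools, and
in Section \ref{SecAW} we derive the equations. The next three sections
treat one singular orbit each. The last section, on which nothing else
depends, proves the by-products of \cite{Rei} on Einstein metrics. One
parameter which is said to be free there turns out to be determined by
the others.

\section{Spin($7$)-structures}
\label{SecSpin}

A unitary coframe $\varphi_0,\dots,\varphi_3$ on an eight-manifold
defines an $SU(4)$-structure $(\omega,\Upsilon)$ and a
Spin($7$)-structure $\Omega$ by
\begin{equation}
\label{Cayley}
\omega=\tfrac i2\sum\varphi_j\wedge\bar\varphi_j,\qquad
\Upsilon=\varphi_0\wedge\varphi_1\wedge\varphi_2\wedge\varphi_3,\qquad
\Omega=\re\Upsilon-\tfrac12\omega^2 .
\end{equation}
The sign of $\Omega$ is that of \cite{Rei}. We use the following standard
facts (see Joyce \cite[Chapter 10]{Joy}; Wang \cite{Wang}).

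\begin{enumerate}
\item[(A)] Either structure is parallel if and only if its defining forms
are closed.
\item[(B)] Spin($7$) is transitive on orthonormal pairs, with stabilizer
$SU(3)$. Thus, given $\Omega$, we may prescribe $\varphi_0$ in
(\ref{Cayley}), and this determines $\omega$ and $\Upsilon$.
\item[(C)] The half-spin bundles are $\R\oplus\Lambda^2_7$ and
$\Lambda^1$. Here $\Lambda^2_7\subset\Lambda^2$ contains $\omega$. As a
module for the stabilizer of a unit vector, it is isomorphic to the
orthogonal complement of that vector. Parallel Spin($7$)-structures with
a given metric come from parallel spinors.
\item[(D)] Let $\Omega$ be parallel on a simply connected, non-flat
manifold. Then there are at most four independent parallel spinors of
each chirality. If there is no parallel one-form, the holonomy is
$SU(2)\times SU(2)$, $Sp(2)$, $SU(4)$ or Spin($7$), and $\Lambda^2_7$ has
$3$, $2$, $1$ or $0$ independent parallel sections, respectively.
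\end{enumerate}

The non-trivial irreducible real $SU(3)$-modules of dimension at most
eight are $\C^3$ and $\mathfrak{su}(3)$. In particular, no linear action
of $SU(3)$ on $\R^8$ has a seven-dimensional orbit.

\begin{Le}
\label{LeInv}
Let $SU(3)$ act isometrically with cohomogeneity one on a simply
connected eight-manifold with holonomy contained in Spin($7$). Then the
metric is not flat, and all parallel spinors are invariant.
\end{Le}

\begin{proof}
A flat metric would develop to an isometric action on $\R^8$ with a
seven-dimensional orbit. This action has a fixed point, so it is linear,
which is impossible. By (D), the parallel spinors of either chirality
form a module of dimension less than six, which must be trivial.
\end{proof}

\section{Cohomogeneity-one manifolds}
\label{SecCohom}

Near a singular orbit $G/K$, our space is a disc bundle in $G\times_KV$
with principal orbit $G/H$. If $K/H$ is a lens space, $V$ denotes the
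orbifold chart of the normal fibre. Let $\p$ be the tangent space of
$G/K$, and write $t=|x|$ for $x\in V$. An invariant metric is determined
by a $K$-equivariant family of inner products $g_x$ on $\p\oplus V$. It
is smooth if and only if $x\mapsto g_x$ is smooth. For instance,
\begin{equation}
\label{Round}
dt^2+t^2\rho^2g_{S^d}=\rho^2|dx|^2+\frac{1-\rho^2}{t^2}\langle x,dx\rangle^2
\end{equation}
is smooth if $\rho(t)$ is an even analytic function with $\rho(0)=1$.

If the metric is smooth, a form $\Omega$ which is parallel away from
$G/K$ extends smoothly. Indeed, in a convex chart, transport $\Omega$
along the segments from one point outside $G/K$. The result is smooth. It
agrees with $\Omega$ on a dense set, since $G/K$ has codimension at least
two.

The following lemma goes back to Briot and Bouquet. See Malgrange
\cite{Mal} for a general theory, and \cite{Esch} and Foscolo, Haskins
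\cite{Fos} for its use in cohomogeneity one.

\begin{Le}
\label{LeODE}
Let $F(t,y)$ be analytic near $0\in\R\times\R^n$ with $F(0,0)=0$, and let
no integer $m>m_0$ be an eigenvalue of $A=\partial_yF(0,0)$. Let $p$ be a
polynomial of degree at most $m_0$ with $p(0)=0$ and
$tp'-F(t,p)=O(t^{m_0+1})$. Then
\begin{equation}
\label{Fuchs}
ty'=F(t,y)
\end{equation}
has exactly one germ of a solution $y=p+O(t^{m_0+1})$ which is smooth for
$t\geq0$. This solution is analytic.
\end{Le}

\begin{proof}
Power series with absolutely summable coefficients form a Banach algebra,
so substitution into $F$ is a smooth operation near $0$. Let
$\mathcal B$ be the space of such $\R^n$-valued series which start in
degree $m_0+1$, and let $\Pi$ be the projection onto $\mathcal B$. The
operator $R$ which multiplies the $m$-th coefficient by $(m-A)^{-1}$ is
bounded on $\mathcal B$. Consider the equation
\[
\eta=R\,\Pi\bigl(F(\delta t,p(\delta t)+\eta)-A\eta\bigr),\qquad
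\eta\in\mathcal B .
\]
The right-hand side and its $\eta$-derivative vanish at
$(\delta,\eta)=(0,0)$. By the implicit function theorem, there is a
solution for small $\delta>0$. Then $y(t)=p(t)+\eta(t/\delta)$ satisfies
(\ref{Fuchs}) in degrees above $m_0$ by construction, and in the other
degrees because $p$ does.

For $m>m_0$, equation (\ref{Fuchs}) expresses $m-A$ applied to the $m$-th
Taylor coefficient in terms of the earlier ones. The difference $e$ of
two solutions therefore vanishes to infinite order. From
$t|e'|\leq C|e|$ we get $|e(t)|\leq(t/s)^C|e(s)|$ for $0<s<t$, and
$s\to0$ gives $e=0$.
\end{proof}

\section{The equations on the Aloff-Wallach spaces}
\label{SecAW}

Let $k,l$ be coprime and $N^{k,l}=SU(3)/\{\diag(z^k,z^l,z^{-k-l})\}$. We
put
\[
(n_1,n_2,n_3)=(-k-l,\,l,\,k),\qquad \Delta=k^2+kl+l^2 .
\]
In terms of the Maurer-Cartan form $(\theta_{ij})$ of $SU(3)$, the
coframe $e^1,\dots,e^7$ of \cite{Rei} is given by
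\begin{gather*}
\theta_1:=\theta_{12}=e^1+ie^2,\qquad \theta_2:=\theta_{31}=-e^3+ie^4,\qquad
\theta_3:=\theta_{23}=e^5+ie^6,\\
\zeta:=-i(l\theta_{11}-k\theta_{22})=2\Delta e^7 .
\end{gather*}
Let $V_j=\operatorname{span}(e_{2j-1},e_{2j})$. The isotropy group acts
on the $\theta_j$ with weights $(\mu_1,\mu_2,\mu_3)=(k-l,-2k-l,k+2l)$,
whose sum is zero. A weight vanishes only if $N^{k,l}$ arises from
$N^{1,1}$ by permuting the coordinates of $\C^3$, and then we take
$k=l=1$. The space is \emph{generic} if the $|\mu_j|$ are non-zero and
distinct. In that case, every invariant metric is diagonal by Schur's
lemma.

Put $\sigma_j=\frac i2\theta_j\wedge\bar\theta_j$,
$\Theta=\theta_1\wedge\theta_2\wedge\theta_3$ and
$\Theta^*=\bar\theta_1\wedge\theta_2\wedge\theta_3$. The Maurer-Cartan
equations are
\[
d\theta_1=(\theta_{22}-\theta_{11})\wedge\theta_1-\bar\theta_2\wedge\bar\theta_3,
\qquad d\theta_{11}=2i(\sigma_2-\sigma_1)
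\]
and their images under cyclic permutations of the coordinates. They give
\begin{equation}
\label{MC}
d\sigma_j=-\im\Theta,\qquad
d\Theta=-4\sum_{i<j}\sigma_i\wedge\sigma_j,\qquad
d\zeta=2\sum n_j\sigma_j ,
\end{equation}
and $d\Theta^*=2i\zeta\wedge\Theta^*$ if $k=l=1$.

Let $a_1,a_2,b,c$ and $u=f/(2\Delta)$ be nowhere vanishing functions of
$t\in(0,\varepsilon)$. Unless $k=l=1$, we require $a_1=a_2=:a$. The
Spin($7$)-structures of \cite{Rei} are defined by the unitary coframe
\begin{equation}
\label{Ansatz}
dt+iu\zeta,\qquad a_1e^1+ia_2e^2,\qquad b\,\theta_2,\qquad c\,\theta_3 .
\end{equation}
We abbreviate
\begin{gather*}
(s_1,s_2,s_3)=(a_1a_2,b^2,c^2),\qquad S=s_1+s_2+s_3,\\
P=\tfrac12bc(a_1+a_2),\qquad Q=\tfrac12bc(a_1-a_2).
\end{gather*}
With $\kappa=\sum s_j\sigma_j$ and $\Psi=P\Theta+Q\Theta^*$, we have
$\omega=u\,dt\wedge\zeta+\kappa$ and
$\Upsilon=(dt+iu\zeta)\wedge\Psi$. Hence
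\begin{equation}
\label{Split}
\Omega=dt\wedge(\re\Psi-u\zeta\wedge\kappa)
-(u\zeta\wedge\im\Psi+\tfrac12\kappa^2).
\end{equation}
By (\ref{MC}), the last bracket is closed on each orbit. So $d\Omega=0$
means that its $t$-derivative is the differential of
$u\zeta\wedge\kappa-\re\Psi$ along the orbit. We compare the coefficients
of $\sigma_i\wedge\sigma_j$, $\zeta\wedge\im\Theta$ and
$\zeta\wedge\im\Theta^*$ and obtain
\begin{equation}
\label{Poly}
(s_is_j)'=4P+2u(n_is_j+n_js_i)\ \ (i\neq j),\qquad (uP)'=uS,\qquad (uQ)'=2Q .
\end{equation}
The first three equations are equivalent to
\begin{equation}
\label{Sj}
s_1'=2n_1u+2P\,\frac{s_2+s_3-s_1}{s_2s_3}
\end{equation}
and its cyclic permutations. Solving for the remaining derivatives, we
arrive at
\begin{equation}
\label{Sys}
\begin{aligned}
\frac{a_1'}{a_1}&=\frac{b^2+c^2-a_1^2}{a_1bc}+\frac{n_1u}{a_1a_2}
+\frac{a_1^2-a_2^2}{2ua_1a_2},\\
\frac{b'}{b}&=\sum_{i=1}^2\frac{a_i^2+c^2-b^2}{2a_ibc}+\frac{n_2u}{b^2},\\
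\frac{u'}{u}&=-\frac{(a_1-a_2)^2}{2ua_1a_2}
-u\Bigl(\frac{n_1}{a_1a_2}+\frac{n_2}{b^2}+\frac{n_3}{c^2}\Bigr).
\end{aligned}
\end{equation}
The equations for $a_2$ and $c$ are obtained by the exchanges
$a_1\leftrightarrow a_2$ and $(b,n_2)\leftrightarrow(c,n_3)$. This is the
system of \cite{Cve}, \cite{KanI}, \cite{KanII}. For $Q=0$, the form
(\ref{Poly}) also appears in Chi, Sol\'e-Farr\'e \cite{ChiS}.

\begin{Conv}
\label{Conv}
We classify solutions up to the following symmetries. Changing the signs
of two of $(a_1,a_2)$, $b$, $c$ does not alter $\Omega$. Conjugation by
the normalizer of the diagonal torus induces the two exchanges above and,
if $a_1=a_2$, all simultaneous permutations of $(a,b,c)$ and
$(n_1,n_2,n_3)$. For $k=l=1$ we follow \cite{Rei}: we consider only
structures of type (\ref{Ansatz}), and we leave aside the case where just
one of $a_1,a_2$ vanishes at $t=0$. Uniqueness always refers to germs
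along the singular orbit.
\end{Conv}

For the other spaces, the ansatz is no restriction.

\begin{Le}
\label{LeNormal}
If all $\mu_j\neq0$, every invariant parallel Spin($7$)-structure with a
diagonal metric is of type (\ref{Ansatz}).
\end{Le}

\begin{proof}
By (B), $\Omega$ has the form (\ref{Split}) for an invariant
$SU(3)$-structure $(\kappa,\Psi)$ on $V_1\oplus V_2\oplus V_3$. The
weights of its $(1,0)$-forms are $\pm\mu_1,\pm\mu_2,\pm\mu_3$ and have
sum zero. As no $\mu_j$ vanishes, the three signs agree. We may assume
that they are positive, since $(-u,-\kappa,\bar\Psi)$ gives the same
$\Omega$. Because $\mu_i\neq-\mu_j$ for all $i,j$, the $(1,0)$-forms are
spanned by the $\theta_j$. Thus $\kappa=\sum s_j\sigma_j$ and
$\Psi=e^{i\phi}abc\,\Theta$. By (\ref{MC}), the part of $d\Omega$ without
$dt$ is $\sin\phi$ times a non-zero form. So $e^{i\phi}=\pm1$, and the
sign can be absorbed into $c$.
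\end{proof}

Suppose now that a solution extends over a singular orbit at $t=0$. Each
of the five functions is a multiple of the length of a Killing field
along a normal geodesic. This field is a Jacobi field, so the function is
smooth for $t\geq0$ and has at most a simple zero at $t=0$.

\begin{Le}
\label{LeSing}
Up to symmetries, the functions which vanish at $t=0$ are
\begin{enumerate}
\item[(i)] $u$, or
\item[(ii)] $a$, where $n_1=0$ and $b(0)=c(0)$, or
\item[(iii)] $a_1,a_2,u$, where $n_1\neq0$ and $b(0)=c(0)$, or
\item[(iv)] $b,u$, where $k=l=1$ and $a_1(0)=\pm a_2(0)=c(0)$.
\end{enumerate}
\end{Le}

\begin{proof}
The Lie algebra of $K$ is spanned by that of $H$ and the collapsing
directions. It is not $\mathfrak{su}(3)$, since no linear action on
$\R^8$ has a seven-dimensional orbit. Any two of the $V_j$ generate
$\mathfrak{su}(3)$, so at most one of them collapses. If none does, we
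are in case (i).

Let $V_j$ collapse. If $n_j\neq0$, then $\zeta([V_j,V_j])\neq0$ by
(\ref{MC}), so $u(0)=0$. If $n_j=0$, then $u(0)\neq0$, since otherwise
(\ref{Sys}) would give $u'(0)=0$. Finally, the group $SU(2)\subset K$
generated by $V_j$ is transitive on the unit sphere in the sum of the two
other planes. Their coefficients therefore agree at $t=0$ up to sign.
\end{proof}

We write each of the functions as
\begin{equation}
\label{Log}
v=v_0\,t^{\nu}e^{y_v},\qquad y_v(0)=0,
\end{equation}
where $\nu=1$ if $v$ vanishes at $t=0$ and $\nu=0$ otherwise. We shorten
$y_{a_i}$ to $y_i$. Then (\ref{Sys}) becomes (\ref{Fuchs}) with
$F_v=tv'/v-\nu$. In all four cases, every term of (\ref{Sys}) has at most
a simple pole in $t$, so $F$ is analytic. In cases (iii) and (iv) every
term is odd in $t$, so $F$ is even in $t$. The constants $v_0$ have to
satisfy $F(0,0)=0$.

\begin{Le}
\label{LeHol}
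Let $\Omega$ be a solution on a simply connected manifold, with a zero of
one of the five functions at $t=0$. Assume that $H$ fixes no non-zero
vector of $V_1\oplus V_2\oplus V_3$. If $S\not\equiv0$, the holonomy is
Spin($7$). If $S\equiv P\equiv0$, it is $SU(4)$.
\end{Le}

\begin{proof}
By Lemma \ref{LeInv} and (C), parallel one-forms and parallel sections of
$\Lambda^2_7$ are invariant. An invariant one-form
$\alpha(t)dt+\beta(t)\zeta$ is closed only if $\beta=0$. Moreover, $dt$
is not parallel, because the metric of the orbits is not constant. So
there is no parallel one-form. By (C), the invariant sections of
$\Lambda^2_7$ are the multiples of $\omega$. By (D), the holonomy is
$SU(4)$ if $\omega$ is parallel and Spin($7$) otherwise. Now
\[
d\omega=-S\im\Theta+dt\wedge\sum(s_j'-2n_ju)\,\sigma_j .
\]
This proves the first claim. If $S=P=0$, then $d\omega=0$ by (\ref{Sj}).
The form $\Upsilon=Q(dt+iu\zeta)\wedge\Theta^*$ is closed because
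$(uQ)'=2Q$. Hence $\omega$ is parallel by (A).
\end{proof}

If all $\mu_j\neq0$, the lemma applies to the simply connected manifold
$(0,\varepsilon)\times N^{k,l}$, and $S=a^2+b^2+c^2>0$. \emph{In this
case the holonomy is always Spin($7$).}

\section{$SU(3)/U(1)^2$ as singular orbit}

This is case (i). At $t=0$, the system (\ref{Sys}) gives
$u'=-(a_1-a_2)^2/(2a_1a_2)$, and this must not vanish. Thus
$a_1(0)\neq a_2(0)$, which forces $k=l=1$. Since $a_1'$ is bounded,
$a_1(0)^2=a_2(0)^2$. Therefore $a_1(0)=-a_2(0)=:a_0$ and $u'(0)=2$, while
$b_0=b(0)$ and $c_0=c(0)$ are arbitrary. With these values, $F(0,0)=0$
and
\[
A(y_1,y_2,y_b,y_c,y_u)=\bigl(\tfrac12(y_2-y_1),\ \tfrac12(y_1-y_2),\ 0,\ 0,\ -y_u\bigr).
\]
The eigenvalues are $0$ and $-1$. Lemma \ref{LeODE} with $m_0=0$ yields
exactly one solution. The reflection
\[
(a_1,a_2,b,c,u)(t)\mapsto(-a_2,-a_1,b,c,-u)(-t)
\]
preserves the system and the initial values, so it fixes this solution.

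Let $K=U(1)^2$ act on $V=\C$ by
$\chi(\diag(z_1,z_2,z_3))=(z_1/z_2)^2$, and let $H=\ker\chi$. Then
$SU(3)/H=N^{1,1}/\Z_2$. The forms $\Theta$ and $\Theta^*$ are
$H$-invariant, so $\Omega$ descends to this quotient. The polar angle
$\phi$ on $V$ satisfies $d\phi=2\zeta$, and equivariance gives
\[
g_x=dt^2+\frac{u^2}{4}d\phi^2+\frac{a_1^2+a_2^2}{2}|\theta_1|^2
+\frac{a_1^2-a_2^2}{2t}\re(\bar x\theta_1^2)+b^2|\theta_2|^2+c^2|\theta_3|^2 .
\]
By the reflection symmetry, all coefficients are even analytic functions.
The first two terms are of type (\ref{Round}) with $\rho=u/(2t)$. Hence
the metric is smooth. On $N^{1,1}$ itself, the cone angle would be $4\pi$.

The disc bundle is simply connected, and $\diag(i,-i,1)\in H$ acts on
$V_1$ by $-1$. So Lemma \ref{LeHol} applies. We have $P(0)=0$ and
$S(0)=b_0^2+c_0^2-a_0^2$. Suppose that $S(0)=0$. Summing the equations
(\ref{Sj}) gives $|S'|\leq C|P|$. As $(uP)'=uS$ and $u$ is increasing, the
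maxima over $[0,t]$ satisfy
\[
\max|P|\leq t\max|S|\leq Ct^2\max|P|
\]
for small $t$. Thus $P\equiv S\equiv0$. Together with Lemmas \ref{LeInv}
and \ref{LeNormal}, this proves the following theorem.

\begin{Th}
\label{ThFlag}
\begin{enumerate}
\item If $N^{k,l}\not\cong N^{1,1}$, no invariant diagonal metric with
holonomy contained in Spin($7$) has $SU(3)/U(1)^2$ as singular orbit. For
generic $N^{k,l}$, this covers all invariant metrics.
\item For all non-zero $a_0,b_0,c_0$ there is a unique smooth parallel
Spin($7$)-structure of type (\ref{Ansatz}) near $SU(3)/U(1)^2$ with
principal orbit $N^{1,1}/\Z_2$ and
$(a_1,a_2,b,c,f)(0)=(a_0,-a_0,b_0,c_0,0)$. There are no other solutions
in case (i).
\item The holonomy is $SU(4)$ if $a_0^2=b_0^2+c_0^2$, and Spin($7$)
otherwise.
\end{enumerate}
\end{Th}

\begin{Rem}
Up to homothety, this is a family with two parameters. Bazaikin and
Malkovich \cite{BazM} describe the $SU(4)$-metrics explicitly and show
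that Calabi's metric on $T^*\CP$ is a limit of them. The theorem in
\cite{Rei} leaves the holonomy of the other members open. The use of
reflections to obtain parity is taken from \cite{Rei}.
\end{Rem}

\section{$S^5$ as singular orbit}

In case (ii) we may take $(k,l)=(1,-1)$. Let $b(0)=c(0)=b_0$. The
condition $F(0,0)=0$ means that $a'(0)=2$, and
\[
A(y_a,y_b,y_c,y_u)=(-y_a,\ y_c-y_b,\ y_b-y_c,\ 0).
\]
The eigenvalues are $0$, $-1$ and $-2$. Lemma \ref{LeODE} with $m_0=0$
yields exactly one solution, which is therefore fixed by the reflection
\[
(a,b,c,u)(t)\mapsto(-a,c,b,u)(-t).
\]
The group $K=SU(2)$ acts by conjugation on the space $V$ of traceless
Hermitian $2\times2$-matrices. The normal geodesic is $t\diag(1,-1)$, and
$e_1,e_2$ rotate it with angular speed $2$. With
$\xi=(\theta_{13},\theta_{23})^T$, we obtain
\[
g_x=dt^2+\frac{a^2}{4}g_{S^2}+\frac{b^2+c^2}{2}|\xi|^2
+\frac{b^2-c^2}{2t}\,\xi^*x\,\xi+u^2\zeta^2 .
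\]
Again all coefficients are even, and the first two terms are of type
(\ref{Round}) with $\rho=a/(2t)$. We have shown the following.

\begin{Th}
\label{ThS5}
For all non-zero $b_0,f_0$ there is a unique smooth parallel
Spin($7$)-structure of type (\ref{Ansatz}) near $S^5$ with principal
orbit $N^{1,-1}$ and $(a,b,c,f)(0)=(0,b_0,b_0,f_0)$. Its holonomy is
Spin($7$). There are no other solutions in case (ii).
\end{Th}

\begin{Rem}
These metrics were first studied numerically in \cite{Cve}. Lehmann
\cite{Leh} decides which of them are complete.
\end{Rem}

\section{$\CP$ as singular orbit}

In cases (iii) and (iv), $F$ is analytic in $y$ and $\tau$, where $\tau$
is $t^2/b_0^2$ or $t^2/a_0^2$, respectively. We write $F\equiv Ay+\tau B$
modulo terms of second order in $(y,\tau)$. We will see that $2$ is the
only positive eigenvalue of $A$. A smooth solution therefore begins with
$y=\tau z$, where
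\begin{equation}
\label{Jet}
2z=Az+B .
\end{equation}
Conversely, Lemma \ref{LeODE} with $m_0=2$ yields exactly one solution
for every such $z$. It is even, since $y(-t)$ is a solution with the same
$z$. It remains to compute $A$ and $B$ and to check smoothness.

\subsection{Case (iii)}
\label{SubIII}

Let $b(0)=c(0)=b_0$. Put $a_3=-n_1u$ and $\beta_j=-n_j/n_1$, so that
$\beta_2+\beta_3=1$. Since either $a_1=a_2$ or $n_1=-2$, the system
(\ref{Sys}) gives
\begin{align*}
a_1'&=\frac{a_1^2-(a_2-a_3)^2}{a_2a_3}+\frac{(b-c)^2-a_1^2}{bc},\\
a_3'&=\frac{a_3^2-(a_1-a_2)^2}{a_1a_2}
-a_3^2\Bigl(\frac{\beta_2}{b^2}+\frac{\beta_3}{c^2}\Bigr),
\end{align*}
and similarly for $a_2$. Let $\alpha_i=a_i'(0)\neq0$. At $t=0$, these
equations say that any two of the three numbers
$\alpha_1+\alpha_2+\alpha_3-2\alpha_i$ have the product
$\alpha_1\alpha_2\alpha_3$. So the $\alpha_i$ coincide, and then
$\alpha_i=1$. With $a_i=te^{y_i}$, we read off
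\begin{align*}
F_i&\equiv2y_i-(y_1+y_2+y_3)-\tau\qquad(i=1,2,3),\\
F_b&\equiv2(y_c-y_b)+(1+\beta_2)\tau,\\
F_c&\equiv2(y_b-y_c)+(1+\beta_3)\tau .
\end{align*}
The eigenvalues are $2,2,-1$ and $0,-4$. Equation (\ref{Jet}) becomes
\[
z_1+z_2+z_3=-1,\qquad z_b+z_c=\tfrac32,\qquad
z_b-z_c=\tfrac16(\beta_2-\beta_3),
\]
and $a_i'''(0)=6z_i/b_0^2$. If $a_1=a_2$ is imposed, one eigenvalue $2$
drops out, and $z_3$ is the only free parameter. If $k=l=1$, then $z_1$
and $z_2$ are free. In that case $z_b=z_c$, so uniqueness and the
exchange $b\leftrightarrow c$ show that $b=c$.

\subsection{Case (iv)}

First let $a_1(0)=a_2(0)=c(0)=a_0$. The last equation of (\ref{Sys})
gives $u'(0)=-u'(0)^2/b'(0)^2<0$. By (\ref{Poly}), we then have
$((uQ)^2)'=4uQ^2\leq0$. Since $uQ$ vanishes at $t=0$, it follows that
$a_1=a_2$. The system is now symmetric under
$(a,n_1)\leftrightarrow(b,n_2)$, and Subsection \ref{SubIII} applies with
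$a_3=-u$. Thus $b'(0)=-u'(0)=1$, and $b'''(0)$ is the only free
parameter.

Next let $a_1(0)=-a_2(0)=c(0)=a_0$. At $t=0$, we have $b'=u'/b'$ and
$u'=2-(u'/b')^2$. So $u'(0)=1$ and $b'(0)=\pm1$. We may assume that
$b'(0)=1$, after changing the signs of $b,c$ and exchanging $a_1,a_2$ if
necessary. Inserting (\ref{Log}) into (\ref{Sys}) gives
\begin{align*}
F_1&\equiv-3y_1+y_2+2y_c+3\tau, & F_b&\equiv-2y_b+y_u,\\
F_2&\equiv y_1+y_2-2y_c+\tau, & F_u&\equiv2y_b-3y_u-3\tau,\\
F_c&\equiv y_1-y_2+\tau .
\end{align*}
The left block has the eigenvalues $2,0,-4$ and the right block $-1,-4$.
The solutions of (\ref{Jet}) are
\[
z_1=1,\qquad z_2+2z_c=2,\qquad z_b=-\tfrac16,\qquad z_u=-\tfrac23 .
\]
Thus $c''(0)=2z_c/a_0$ is the only free parameter.

\subsection{Smoothness}

Let $V_j$ be the collapsing plane and $SU(2)\subset K$ the group which it
generates. Then $K/H=SU(2)/\Gamma$, where $\Gamma=SU(2)\cap H$ is cyclic
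of order $|n_j|$. We identify both $V$ and $\p$ with $\mathbb H$, so that
$SU(2)$ acts by left multiplication.

The elements $e_{2j-1}$, $e_{2j}$ and $\frac12[e_{2j-1},e_{2j}]$
correspond to the standard imaginary unit quaternions. By (\ref{MC}),
$\zeta$ has the value $-n_j$ up to sign on the last one. Their lengths
are therefore $|a_1|,|a_2|,|a_3|$ in case (iii) and $|b|,|b|,|u|$ in case
(iv). Each length is $t$ times an even analytic function with value $1$
at $t=0$. The four coefficients of the metric on $\p$ are even and agree
at $t=0$.

The summands $V$ and $\p$ are orthogonal. By equivariance, the
restriction of $g_x$ to either of them is a constant multiple of
\[
\sum_{\alpha=0}^3\rho_\alpha^2\,\frac{\langle xv_\alpha,\cdot\rangle^2}{t^2}
=|\cdot|^2+\sum_{\alpha=0}^3\frac{\rho_\alpha^2-1}{t^2}\,
\langle xv_\alpha,\cdot\rangle^2 .
\]
Here $(v_\alpha)$ is an orthonormal basis of $\mathbb H$, and the
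$\rho_\alpha$ are even analytic functions with $\rho_\alpha(0)=1$. The
right-hand side is smooth in $x$. This completes the proof of the
following theorem.

\begin{Th}
\label{ThCP2}
Let $a_0,b_0\neq0$. Each of the following sets of data determines a
unique smooth parallel Spin($7$)-structure of type (\ref{Ansatz}) near
$\CP$.
\begin{enumerate}
\item $N^{k,l}\not\cong N^{1,1}$, $k+l\neq0$,
$(a,b,c,f)(0)=(0,b_0,b_0,0)$, and any value of $f'''(0)$. The holonomy is
Spin($7$).
\item $k=l=1$, $(a_1,a_2,b,c,f)(0)=(0,0,b_0,b_0,0)$, and any values of
$a_1'''(0)$ and $a_2'''(0)$. Here $b=c$ for all $t$.
\item $k=l=1$, $(a_1,a_2,b,c,f)(0)=(a_0,a_0,0,a_0,0)$, and any value of
$b'''(0)$. Here $a_1=a_2$ for all $t$.
\item $k=l=1$, $(a_1,a_2,b,c,f)(0)=(a_0,-a_0,0,a_0,0)$, $b'(0)=1$, and
any value of $c''(0)$.
\end{enumerate}
The normal fibre is $\R^4/\Z_{|k+l|}$ in (1) and (2), and $\R^4$ in (3)
and (4). Up to symmetries, there are no other solutions in cases (iii)
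and (iv).
\end{Th}

\begin{Rem}
The first family goes back to \cite{Cve} and \cite{KanI}, the second to
\cite{Baz}, and the last two to \cite{KanII}. For $a_1=a_2$, the
eigenvalue $2$ corresponds to the unstable eigenvalue in \cite{Chi},
\cite{Chi2}. By Lemma \ref{LeSing}, Theorems \ref{ThFlag}, \ref{ThS5} and
\ref{ThCP2} together give the table in the introduction.
\end{Rem}

\section{Einstein metrics}

We follow the scheme of \cite{Esch}, which becomes short for the four
orbit structures in the table below. In each of them, $K/H=S^d$ is
isotropy irreducible and its tangent space does not occur in $\p$. Every
invariant metric, diagonal or not, thus has the form
\begin{equation}
\label{EinAns}
g=dt^2+t^2\rho^2g_{S^d}+h+w .
\end{equation}
Here $h(t)$ is a $K$-invariant quadratic form on $\p$, and $w(t)$ lies in
a complement $W$ of those forms among the $H$-invariant ones. A
comparison of weights shows that $W$ consists of the values, at the unit
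vector of the normal geodesic, of the following equivariant harmonic
polynomials of degree $j$ on $V$. In the table, $\alpha\in\C$ and
$\beta\in\R$, and for $N^{1,0}$ the torus acts on $V$ by $z_2^{-1}$.

\begin{center}
\small
\begin{tabular}{|l|l|c|c|l|}
\hline
principal orbit & singular orbit & $d$ & $j$ & polynomials\\
\hline\hline
generic $N^{k,l}$ & $SU(3)/U(1)^2$ & 1 & & $0$\\
$N^{1,0}$ & $SU(3)/U(1)^2$ & 1 & 3 & $\re(\alpha\bar x^3\theta_1\bar\theta_3)$\\
$N^{1,1}/\Z_2$ & $SU(3)/U(1)^2$ & 1 & 1 & $\re(\alpha\bar x\theta_1^2)$\\
$N^{1,-1}$ & $S^5$ & 2 & 1 & $\beta\,\xi^*x\xi+\re(\alpha\det(\xi,x\xi))$\\
\hline
\end{tabular}
\end{center}

Call a term $t^m(\delta\rho,\delta h,\delta w)$ \emph{admissible} if
$\delta\rho$ and $\delta h$ vanish for odd $m$, and $\delta w$ vanishes
unless $m\in\{j,j+2,\dots\}$. By (\ref{Round}) and the table, a
convergent sum of admissible terms with $\rho(0)=1$ and $h(0)>0$ is a
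smooth metric.

Conversely, the tangential part of a smooth invariant symmetric tensor
has three such components, the first being its value on unit vectors
tangent to the sphere. Their Taylor terms are admissible. For the
components on $\p$, the reason is that a homogeneous polynomial of degree
$m$ contains only spherical harmonics of degrees $m,m-2,\dots$. For the
first component, use an element of $K$ which maps $x$ to $-x$.

\subsection*{The formal solution}
Fix $\lambda\in\R$, an invariant metric $h_0$ on $G/K$, and $w_0\in W$.
Let $E$ be the tangential part of $\operatorname{Ric}-\lambda g$. If we
add an admissible term of degree $m\geq2$ to a smooth metric, only second
derivatives in $x$ contribute to the leading change of $E$. So we may
compute it on the flat product $(\p,h_0)\times V$. There, a change $q$ of
the metric on $\p$ contributes $-\frac12\Delta_Vq$ on $\p$ and
$-\frac12\operatorname{Hess}\tr q$ on $V$. The metric
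$dt^2+r^2g_{S^d}$ has tangential Ricci curvature
$-r''/r+(d-1)(1-r'^2)/r^2$. Modulo $O(t^{m-1})$, the three components of
$E$ therefore change by $-t^{m-2}$ times
\begin{equation}
\label{Ind}
\begin{gathered}
(m+1)(m+2d-2)\,\delta\rho+\tfrac m2\tr_{h_0}\delta h,\\
\tfrac12m(m+d-1)\,\delta h,\qquad\qquad \tfrac12(m-j)(m+j+d-1)\,\delta w .
\end{gathered}
\end{equation}
Start with $(\rho,h,w)=(1,h_0,t^jw_0)$. The leading term of $E$, of
degree $m-2$ say, is admissible. It can have a $W$-component only if
$m>j$. By (\ref{Ind}), an admissible correction of degree $m$ removes it,
and the correction is unique once $w_0$ is fixed. By induction, there is
exactly one admissible formal solution of $E=0$ with the data $h_0,w_0$.

\subsection*{Convergence}
Let $L$ be the shape operator and $r_t$ the Ricci endomorphism of the
orbits. Then $E=0$ reads $L'+(\tr L)L=r_t-\lambda$. As $K$ is a subgroup,
the structure constants in an orthonormal frame have at most simple poles
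in $t$. Hence $t^2r_t$ is analytic in $(t,\rho,h,w)$, by the formula in
Besse \cite[7.38]{Bes}. So $E=0$ is of type (\ref{Fuchs}) for the vector
formed by $\rho-1$, $h-h_0$, $w$ and $t$ times their derivatives. Lemma
\ref{LeODE} with a large $m_0$ shows that the formal solution converges
and is the only smooth solution with these data.

\subsection*{The other components}
We now have
$\operatorname{Ric}-\lambda g=\psi\,dt^2+2\,dt\cdot\gamma$ for a bounded
function $\psi$ and a bounded tangential one-form $\gamma$. Let $v(t)$ be
the volume of the orbits. The tangential part of the contracted Bianchi
identity is $(v\gamma)'=0$. Since $v(0)=0$, we get $\gamma=0$. The normal
part then reads $(v^2\psi)'=0$, so $\psi=0$. We have proven the
following.

\begin{Th}
\label{ThEin}
For each of the four orbit structures above and any $\lambda$, $h_0$ and
$w_0$, there is a unique smooth Einstein metric (\ref{EinAns}) near the
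singular orbit with Einstein constant $\lambda$, $h(0)=h_0$ and
$w=t^jw_0+O(t^{j+1})$.
\end{Th}

\begin{Rem}
These are the Einstein statements of Theorems 5.1--5.3 and 6.1 in the
arXiv version of \cite{Rei}, with one exception. There, the third
derivative of the collapsing function, $f'''(0)$ or $a'''(0)$, is an
additional free parameter. By the uniqueness in Theorem \ref{ThEin}, it
cannot be prescribed. For generic $N^{k,l}$, for instance, (\ref{Ind})
with $m=2$ gives
\[
f'''(0)/f'(0)=2\lambda-\tfrac12\operatorname{scal}(h_0).
\]
This agrees with the general description of the free parameters by
Verdiani and Ziller \cite[Theorem C]{Ver}. The Spin($7$)-statements of
\cite{Rei} are not affected.
\end{Rem}

\end{document}
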